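\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{The Linear Variational Principle for Riemann Mappings \\ via the Divergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dym, Lipman and Slutsky proved that the Riemann mapping from a bounded Lipschitz domain onto a triangle is the unique minimizer of the Dirichlet energy among maps that send three boundary arcs into the three lines through the edges. We give a short proof of this theorem. When the Riemann mapping is used as a coordinate, the first variation of the energy becomes the flux of a vector field that is tangent to the boundary of the triangle, and so it vanishes. No degree theory, area estimate or approximation by smooth admissible maps is needed. We also give a short derivation of the convergence of the associated discrete conformal maps, with a rate in $H^1$.
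\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded, simply connected Lipschitz domain in the plane, with its boundary cut into three arcs. By the theorems of Riemann and Carath\'eodory, there is exactly one conformal map $\Phi$ of $\Omega$ onto a given triangle $\T$ that takes the arcs, in order, to the edges. Dym, Lipman and Slutsky \cite{DLS} discovered that $\Phi$ solves a \emph{linear} problem: it minimizes the Dirichlet energy even when each arc is free to slide along the whole line through its edge. As a result, $\Phi$ can be approximated by solving one sparse linear system.

In this paper we prove their principle by a direct computation. Write a competitor as $\Phi+Z$, and view the variation $Z$ as a vector field $Y=Z\circ\Phi^{-1}$ on the triangle. The sliding condition says that $Y$ is tangent to $\partial\T$. Since $\Phi$ is conformal, the cross term in the energy of $\Phi+Z$ is
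$$\int_\Omega \Phi_u\cdot Z_u+\Phi_v\cdot Z_v=\int_\T\dv Y=\int_{\partial\T}Y\cdot n=0 .$$
The energy of $\Phi+Z$ therefore exceeds that of $\Phi$ by exactly the energy of $Z$, which gives minimality and uniqueness together. The only point that needs care is that the boundary condition, which holds in the sense of traces, survives the change of variables. A cutoff function settles this. Section~\ref{s:tight} contains the complete proof, and Section~\ref{s:fem} applies the result to finite elements.

\section{Related work}

The only earlier proof of the principle that we know is the original one \cite{DLS} (we refer to the arXiv version). It bounds the energy of a competitor from below by its unsigned area. A homotopy and a degree argument show that a smooth competitor covers the triangle, and Sard's theorem with a partition of unity turns this into an area bound. General competitors are reached by a density lemma, which rests on the boundary continuity of solutions of the Dirichlet problem. Uniqueness comes from a separate coercivity estimate. None of these steps is used in our proof. The vanishing of the cross term does appear in \cite{DLS}, in the proof of C\'ea's lemma, but as a consequence of the principle. Our contribution is to prove it first.

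The ingredients are classical. Expanding the energy around the expected minimizer is the usual proof of Dirichlet's principle \cite{Courant}. Working in the coordinate given by the extremal map is the basic step of Gr\"otzsch's length--area method, see \cite[Chapter 4]{Ahlfors}. Integrals that do not change when boundary values slide are used systematically by Iwaniec and Onninen under the name \emph{free Lagrangians}, see \cite{IO}. The integral of the divergence over a polygon plays this role here.

On the discrete side, the maps considered below include the Orbifold-Tutte embeddings onto triangles of Aigerman and Lipman \cite{AL}, who proved their bijectivity; see also \cite{GG}. Convergence to the Riemann mapping for a different, non-linear notion of discrete conformality is studied in \cite{LSW,LL}.

\section{The linear variational principle}

We keep the setting of \cite{DLS}. Let $\Omega\subset\Real^2$ be a bounded, simply connected Lipschitz domain with three distinct, positively ordered boundary points $p_1,p_2,p_3$. Let $\T$ be an open triangle with positively ordered corners $c_1,c_2,c_3$. With indices modulo $3$, let $\Gamma_i\subset\partial\Omega$ be the closed arc from $p_i$ to $p_{i+1}$, and let $e_i=[c_i,c_{i+1}]$. The line through $e_i$ is $\ell_i=\{w : a_i\cdot w+b_i=0\}$, where $a_i$ is the outer unit normal of $\T$ along $e_i$. The \emph{Riemann mapping} is the homeomorphism $\Phi:\bar\Omega\to\bar\T$ that is conformal in $\Omega$ and satisfies $\Phi(p_i)=c_i$. In particular $\Phi(\Gamma_i)=e_i$.

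For $X\in H^1(\Omega,\Real^2)$ we write $TX$ for the boundary trace, and set
$$E_D(X)=\frac12\int_\Omega |X_u|^2+|X_v|^2,\qquad \norm{X}^2=\frac12\norm{X}_{L^2(\Omega)}^2+E_D(X).$$

\begin{definition}\label{d:C}
The relaxed admissible set $\C^*=\C^*(\Omega,\partial\T)$ is the $H^1$ closure of the set of maps $X\in H^1(\Omega,\Real^2)$ whose trace is continuous and satisfies
\begin{equation}\label{e:lines}
a_i\cdot TX+b_i=0\quad\text{on }\Gamma_i,\qquad i=1,2,3.
\end{equation}
\end{definition}

In Plateau's problem the trace is required to be a homeomorphism onto $\partial\T$. The main theorem of \cite{DLS} says that the relaxation to $\C^*$ is \emph{tight}.

\begin{theorem}\label{thm:main}
The Riemann mapping $\Phi$ is the unique minimizer of $E_D$ over $\C^*$. Moreover,
\begin{equation}\label{e:pyth}
E_D(X)=|\T|+E_D(X-\Phi)\qquad\text{for all }X\in\C^*,
\end{equation}
where $|\T|$ is the area of the triangle.
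\end{theorem}

For the discrete problem, suppose in addition that $\Omega$ is a polygon. Let $\M_h$ be a sequence of triangulations of $\Omega$ with maximal edge length $h\to0$, each having $p_1,p_2,p_3$ among its vertices. Assume that the sequence is \emph{regular}, meaning that all its angles are bounded below by a positive constant. Let $\Lambda_h$ be the space of continuous maps $\bar\Omega\to\Real^2$ that are affine on each face of $\M_h$. The \emph{discrete conformal map} $\Psi_h$ is the minimizer of $E_D$ over $\C^*\cap\Lambda_h$. The following is the convergence theorem of \cite{DLS}, with a rate added.

\begin{theorem}\label{thm:conv}
There are constants $C,s>0$, independent of $h$, such that $\norm{\Psi_h-\Phi}\le Ch^s$. If the maps $\Psi_h$ are injective, then also $\Psi_h\to\Phi$ uniformly on $\bar\Omega$.
\end{theorem}

By the theorem of Aigerman and Lipman \cite{AL}, in the form used in \cite{DLS}, $\Psi_h$ is injective when $\M_h$ is 3-connected and Delaunay and $\T$ is equilateral or right-angled isosceles. These are the hypotheses under which uniform convergence is stated in \cite{DLS}.

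\section{Proof of tightness (Theorem \ref{thm:main})}\label{s:tight}

We use three textbook facts about a bounded Lipschitz domain $U$ (see \cite{Leoni,Necas}).
\begin{enumerate}[(a)]
\item \emph{Traces.} The trace $T:H^1(U)\to L^2(\partial U)$ is bounded and agrees with restriction on $H^1(U)\cap C(\bar U)$. Its kernel is $H^1_0(U)$, the closure of $C_c^\infty(U)$. Also $T(\eta g)=\eta\,Tg$ for $\eta\in C^\infty(\Real^2)$, so functions that agree near a boundary point have the same trace near that point.
\item \emph{Divergence theorem.} If $Y\in H^1(U,\Real^2)$, then $\int_U\dv Y=\int_{\partial U}n\cdot TY$, where $n$ is the outer unit normal.
\item \emph{Poincar\'e inequality.} For a fixed disc $B$ with $\bar B\subset U$,
$$\norm{g}_{L^2(U)}\le C\big(\norm{\nabla g}_{L^2(U)}+\norm{g}_{L^2(B)}\big),\qquad g\in H^1_{\mathrm{loc}}(U).$$
(This is often stated for $g\in H^1(U)$. To get the form above, apply that statement to $\min(|g|,M)$ and let $M\to\infty$.)
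\end{enumerate}
Conformality enters through the following identity for the Jacobian matrix:
\begin{equation}\label{e:conf}
D\Phi\,D\Phi^{\top}=(\det D\Phi)\,I .
\end{equation}

We first move the boundary condition to the triangle.

\begin{lemma}\label{lem:transfer}
The operator $f\mapsto\tilde f=f\circ\Phi^{-1}$ is bounded from $H^1(\Omega)$ to $H^1(\T)$. If $Tf=0$ a.e.\ on $\Gamma_i$, then $T\tilde f=0$ a.e.\ on $e_i$.
\end{lemma}

\begin{proof}
Since $\Phi:\Omega\to\T$ is a diffeomorphism, $\tilde f\in H^1_{\mathrm{loc}}(\T)$, and $\norm{\tilde f}_{L^2(B)}\le C\norm{f}_{L^2(\Omega)}$ for a fixed disc $B$ with $\bar B\subset\T$. By \eqref{e:conf} and a change of variables, $\norm{\nabla\tilde f}_{L^2(\T)}=\norm{\nabla f}_{L^2(\Omega)}$. So the operator is bounded, by (c). It maps $C_c^\infty(\Omega)$ into $C_c^\infty(\T)$, and therefore maps $H^1_0(\Omega)$ into $H^1_0(\T)$.

Now let $Tf=0$ a.e.\ on $\Gamma_i$, and let $w$ be a point of $e_i$ other than a corner. Choose $\eta\in C^\infty(\Real^2)$ equal to $1$ near $\Phi^{-1}(w)$ and to $0$ on the other two arcs. Then $\eta f\in H^1_0(\Omega)$ by (a), so $(\eta f)\circ\Phi^{-1}\in H^1_0(\T)$. This function agrees with $\tilde f$ near $w$, because $\Phi^{-1}$ is continuous at $w$. Hence $T\tilde f=0$ a.e.\ near $w$.
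\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{e:conf}, $E_D(\Phi)=\int_\Omega\det D\Phi=|\T|$. As $\Phi$ is continuous on $\bar\Omega$ and $\Phi(\Gamma_i)=e_i$, it follows that $\Phi\in\C^*$.

Let $X\in\C^*$, and put $Z=X-\Phi$ and $Y=Z\circ\Phi^{-1}$. The trace operator is bounded, so $X$ satisfies \eqref{e:lines} almost everywhere. Thus
\begin{equation}\label{e:tangent}
a_i\cdot TZ=0\quad\text{a.e.\ on }\Gamma_i,\qquad i=1,2,3.
\end{equation}
Lemma \ref{lem:transfer} shows that $Y\in H^1(\T,\Real^2)$ and, when applied to $f=a_i\cdot Z$, that $a_i\cdot TY=0$ a.e.\ on $e_i$. By the chain rule and \eqref{e:conf},
$$\Phi_u\cdot Z_u+\Phi_v\cdot Z_v=\tr\big((DY\circ\Phi)\,D\Phi\,D\Phi^{\top}\big)=\big((\dv Y)\circ\Phi\big)\det D\Phi .$$
We integrate over $\Omega$, change variables and apply (b):
$$E_D(X)-E_D(\Phi)-E_D(Z)=\int_\T\dv Y=\sum_{i=1}^3\int_{e_i}a_i\cdot TY=0 .$$
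This is \eqref{e:pyth}, so $\Phi$ is a minimizer. If $X$ is also a minimizer, then $E_D(Z)=0$ and $Z$ is a constant vector. By \eqref{e:tangent} it is orthogonal to the independent vectors $a_1,a_2$. Hence $X=\Phi$.
\end{proof}

The proof uses \eqref{e:lines} only almost everywhere, and never uses continuity of $TX$. It also works for any simple polygon in place of $\T$, if the arcs $\Gamma_i$ are taken to be the preimages of the edges under a Riemann mapping. What is special about the triangle is that these arcs can be prescribed in advance.

\section{Convergence of finite-element approximations}\label{s:fem}

By \eqref{e:pyth}, minimizing $E_D$ over $\C^*\cap\Lambda_h$ is the same as finding the point of this set that is nearest to $\Phi$ in energy. So it suffices to compare $\Psi_h$ with the piecewise-linear interpolant of $\Phi$. For this we recall the classical behavior of $\Phi$ at corners.

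\begin{lemma}\label{lem:reg}
If $\Omega$ is a polygon, then $\Phi\in W^{2,q}(\Omega,\Real^2)$ for some $q\in(1,2)$.
\end{lemma}

\begin{proof}
We use complex notation. Let $z_0\in\partial\Omega$, and let $\alpha$ and $\beta$ be the interior angles of $\Omega$ at $z_0$ and of $\T$ at $\Phi(z_0)$. (The angle is $\pi$ away from the corners.) After rigid motions, $z_0=\Phi(z_0)=0$ and the two domains coincide near $0$ with the sectors $0<\arg z<\alpha$ and $0<\arg w<\beta$. The function $\zeta\mapsto\Phi(\zeta^{\alpha/\pi})^{\pi/\beta}$ maps a small upper half-disc into the upper half-plane, with real boundary values on the diameter. By Schwarz reflection it extends holomorphically, with a simple zero at $0$. Hence $\Phi(z)=z^{\beta/\alpha}k(z^{\pi/\alpha})$ with $k$ holomorphic near $0$, and so
$$|\Phi''(z)|\le C|z|^{\beta/\alpha-2}\qquad\text{near }0.$$
The ratio $\beta/\alpha$ takes finitely many values, all positive. We can therefore choose $q\in(1,2)$ with $(2-\beta/\alpha)q<2$ for every $z_0$. By compactness of $\bar\Omega$, $\Phi''\in L^q(\Omega)$.
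\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\emph{Convergence in $H^1$.} Friedrichs' inequality \cite{Necas} states that $\norm{f}_{L^2(\Omega)}\le C\norm{\nabla f}_{L^2(\Omega)}$ for all $f\in H^1(\Omega)$ whose trace vanishes on a fixed boundary arc. Applied to $a_1\cdot Z$ and $a_2\cdot Z$, it gives
\begin{equation}\label{e:fried}
\norm{Z}^2\le C\,E_D(Z)\qquad\text{for all $Z$ satisfying \eqref{e:tangent}.}
\end{equation}
Let $X_h\in\Lambda_h$ agree with $\Phi$ at the vertices of $\M_h$. Each boundary edge of $\M_h$ lies in one arc $\Gamma_i$, and $\Phi$ maps its endpoints into $\ell_i$. So $X_h\in\C^*$. The affine space $\C^*\cap\Lambda_h$ is thus nonempty, and by \eqref{e:fried} it contains a unique minimizer $\Psi_h$.

The standard interpolation estimate for regular triangulations \cite[Theorem 3.1.6]{Ciarlet} states that on each face $F$
$$\norm{D(X_h-\Phi)}_{L^2(F)}\le Ch^{s}\norm{D^2\Phi}_{L^q(F)},\qquad s=2-2/q>0 .$$
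We square and sum over the faces, using $\sum t_F^2\le(\sum t_F^q)^{2/q}$ for $t_F\ge0$. Together with \eqref{e:pyth} this yields
$$E_D(\Psi_h-\Phi)\le E_D(X_h-\Phi)\le Ch^{2s}\norm{D^2\Phi}^2_{L^q(\Omega)} .$$
Now \eqref{e:fried} gives $\norm{\Psi_h-\Phi}\le Ch^s$.

\emph{Uniform convergence.} We use the classical slicing argument for monotone maps, which goes back to Lebesgue. Suppose the $\Psi_h$ are injective, and let $G_h=\Psi_h\circ\Phi^{-1}$. Each $G_h$ is continuous and injective on $\bar\T$. It sends $e_i$ into $\ell_i$, and therefore fixes the corners. By Lemma \ref{lem:transfer}, $G_h\to\id$ in $H^1(\T,\Real^2)$. It is enough to show that every subsequence has a further subsequence tending to $\id$ uniformly, so we may assume that $\sum_h\norm{G_h-\id}^2_{H^1(\T)}<\infty$. By Fubini's theorem, on almost every horizontal or vertical chord of $\bar\T$ we then have $G_h\to\id$ in the one-dimensional $H^1$ norm, and hence uniformly.

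Given $\eps>0$, choose finitely many such chords that cut $\bar\T$ into closed convex cells of diameter less than $\eps$. Let $K$ be a cell and let $N$ be its $\eps$-neighborhood, which is convex. Each vertex of $K$ lies on a chosen chord or is a corner of $\T$, so $G_h\to\id$ at the vertices. Each side of $K$ lies in a chosen chord or in an edge $e_i$. In the first case $G_h\to\id$ uniformly on that side. In the second case $G_h$ maps the side injectively into $\ell_i$, and so onto the segment between the images of its endpoints. It follows that $G_h(\partial K)\subset N$ for small $h$.

By invariance of domain $G_h$ is an open map on the interior of $K$, so every linear function of $G_h$ attains its maximum over $K$ on $\partial K$. Thus $G_h(K)$ lies in the convex hull of $G_h(\partial K)$, which is contained in $N$. There are finitely many cells, so $|G_h-\id|\le2\eps$ on $\bar\T$ for small $h$. Equivalently, $|\Psi_h-\Phi|\le2\eps$ on $\bar\Omega$.
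\end{proof}

\end{document}
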